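\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Lp}{\mathcal{L}_\psi}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\dt}{dimtot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A Thom--Sebastiani formula and local epsilon factors of vanishing cycles in mixed characteristic}
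\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\{f=\pi\}$ be a regular scheme over the integers of a $p$-adic field. Its singularities need not be isolated, and its vanishing cycles may be arbitrarily wild. Let $h$ be a function with an isolated singularity which is equisingular over the base. We determine the vanishing cycles of $\{f+h=\pi\}$ as a Galois representation: they are a convolution of those of $X$ with those of $h$. This is a Thom--Sebastiani formula over a trait of mixed characteristic, valid for every $p$.

We deduce an exact formula for the local epsilon factor of the sum. The contribution of $h$ is the discriminant of its residue form for odd $p$, and Takeuchi's Arf invariant for $p=2$.
\end{abstract}

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\pi$, and residue field $k$ of cardinality $q$. Let $X$ be a regular flat $\OO$-scheme of finite type and let $x\in X(k)$ be a non-smooth point. \'Etale locally at $x$ we can write
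\begin{equation}\label{X}
X=\{f=\pi\}\subset U,\qquad f\in\mathfrak m_{U,x}^2,
\end{equation}
where $U$ is smooth over $\OO$ and the reduction $\bar f$ is non-zero. For $\ell\neq p$, the vanishing cycles $R^i\Phi(X)_x$ of $\Ql$ are representations of $G={\rm Gal}(\overline K/K)$.

In equal characteristic there are three basic formulas for such representations. Deligne's Milnor formula \cite{Mil} gives their total dimension at an isolated singularity. Takeuchi's formula \cite{Ta} gives their local epsilon factor in terms of a symmetric bilinear form. The Thom--Sebastiani formula gives the representation itself, for a sum of functions in disjoint sets of variables. Over $\mathbb C$ the answer is a tensor product \cite{ST}. In characteristic $p$, Deligne saw that it must be a local convolution, and this was proved by Fu \cite{Fu} and Illusie \cite{Il}. Compatibility with convolution is also what reduces the quadratic case of \cite{Ta} to one or two variables.

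In mixed characteristic, the Milnor formula is a theorem of Beraldo and Pippi \cite{BP}, and vanishing cycles have been computed for special singularities (see for instance \cite{Ch}). We know of no earlier Thom--Sebastiani formula. The difficulty begins with the statement: convolution uses the addition of the affine line, and $\Spec\OO$ has no addition. The purpose of this article is to formulate and prove such a formula.

We first describe the second summand. Let $U'$ be smooth of relative dimension $b\geq1$ over $\OO$, let $h\colon U'\to\A^1_\OO$, and let $y\in U'(k)$ be a critical point of $\bar h$. We call $h$ \emph{equisingular} at $y$ if there is a section of $U'/\OO$ through $y$ on which $h$ vanishes and outside which $h$ is smooth. Examples are $y^m$ with $p\nmid m$, non-degenerate quadratic forms, and all weighted homogeneous polynomials with positive weights whose reduction has an isolated critical point. The representation $W=R^{b-1}\Phi_{\bar h}(\Ql)_y$ is then tame (Lemma \ref{equising}), so its dimension is the Milnor number $\mu=\mu(\bar h,y)$.

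Next we describe the convolution. Let $P\subset G$ be the wild inertia group. An $\ell$-adic representation of $G$ decomposes as $V=V^P\oplus\bigoplus_cV_c$, where $c$ runs over the non-trivial characters of the graded pieces $G^s/G^{s+}$, $s>0$, of the ramification filtration. Each $c$ determines the leading term $\lambda_c$ of an element of $\overline K$ of valuation $-1-s$. The Fourier transform $\widehat W$ of $W$ is a tame sheaf on $\Gm$, so it can be evaluated at $\lambda_c$. We put
\begin{equation}\label{conv}
V*W=(V^P*W)\oplus\bigoplus_cV_c\otimes\widehat W(\lambda_c).
\end{equation}
The first term is the usual local convolution over $k((u))$, a field with the same tame Galois group as $K$.

\begin{thm}[Theorem \ref{TS}]\label{introTS}
Let $X$ be as in \eqref{X} and let $h$ be equisingular at $y$. Put $Z=\{f+h=\pi\}\subset U\times_\OO U'$. For every $i$ there is an isomorphism of representations of $G$
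\[
R^{i+b}\Phi(Z)_{(x,y)}\cong R^i\Phi(X)_x*W .
\]
\end{thm}

There is no condition on $p$, on the ramification of $K$, or on the singular locus of $X/\OO$. A condition on $h$ is necessary. In \ref{examples} we show that, for general $f$ and $h$, the vanishing cycles of $Z$ are not determined by those of $\{f=\pi\}$ and $\{h=\pi\}$, even together with $\bar f$ and $\bar h$.

For a representation $V$ of $G$, put $e(V)=(-1)^{\dt V}\varepsilon_0(V)$, where $\dt$ is the sum of the dimension and the Swan conductor. The normalizations are given in \ref{epsprelim}. Let $B_{\bar h,dt}$ be the residue form of $\bar h$ at $y$, and let ${\rm Arf}(\bar h,y)$ be its Arf invariant when $p=2$ \cite{Ta}.

\begin{thm}\label{introeps}
In the situation of Theorem \ref{introTS}, put $V=R^i\Phi(X)_x$. Then
\[
e\bigl(R^{i+b}\Phi(Z)_{(x,y)}\bigr)=e(V)^{\mu}\cdot\kappa^{\dt V},
\]
where, with $\tau_\psi=-\sum_{a\in k}\psi_k(a^2)$,
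\[
\kappa=\begin{cases}
\Bigl(\dfrac{(-2)^{b\mu}\,{\rm disc}\,B_{\bar h,dt}}{k}\Bigr)\tau_\psi^{b\mu}&(p\text{ odd}),\\[8pt]
(-1)^{\Tr_{k/\mathbb F_2}{\rm Arf}(\bar h,y)}\,q^{b\mu/2}&(p=2).
\end{cases}
\]
\end{thm}

For odd $p$ and $h=y^2$, this shows that local epsilon factors in odd and in even relative dimension determine each other. We stress that it is a comparison theorem: we do not express $e(V)$ itself by a bilinear form attached to $f$.

We explain the strategy. Put $g=\pi-f$. The problem is to understand how the vanishing cycles of $\{g=t\}$ vary with $t$. In equal characteristic they are the pullback of $V$ by the substitution $\pi\mapsto\pi-t$. No such automorphism of $\OO$ exists. However, after extracting all $p$-power roots of the coordinates, the Milnor ball becomes the product of a ball of characteristic $p$ with $\Spd\OO$. A large part of it then retracts onto the Milnor fibre of $\bar f$, with fibres which are discs in the Fargues--Fontaine curve. Moving along these discs replaces the missing substitution.

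This has two consequences. The tame part of the vanishing cycles of $X$ equals that of $\bar f$ (Proposition \ref{tame}). On the $c$-part, the variation for $v(t)\geq1+s$ is the Artin--Schreier sheaf $\Lp(\lambda_ct)$ (Proposition \ref{phase}). Applying the latter result to $f+w$, with one more variable $w$, shows that larger values of $|t|$ do not contribute. All the maps that we study exist before the roots are extracted, so the conclusions descend by a trace argument.

Several ingredients come from earlier work. In equal characteristic, a formula of the shape \eqref{conv} for convolution with a tame character is due to Rojas-Le\'on \cite{RL}. The description of ramification by tubular neighbourhoods goes back to Deligne \cite{close} and Abbes--Saito \cite{AS}, and Hattori \cite{Ha} combined it with tilting. Perfectoid towers were used for purity by \v Cesnavi\v cius \cite{Ce} and for nearby cycles by Hansen--Zavyalov \cite{HZ}.

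The paper is organized as follows. Section 2 defines the convolution. Section 3 constructs the retraction and proves its two consequences. Section 4 proves the Thom--Sebastiani formula, and Section 5 treats local epsilon factors.

We use the following notation.
\begin{enumerate}
\item $v$ is the valuation with $v(\pi)=1$, and $C$ is the completion of $\overline K$. We write $\breve K$ for the completed maximal unramified extension and $\breve\OO$ for its ring of integers.
\item For functions $a,a'$ on an adic space, or elements of a valued field, $a\sim a'$ means that $a=(1+z)a'$ with $z$ topologically nilpotent.
\item We fix a non-trivial character $\psi\colon\mathbb F_p\to\Ql^\times$ and put $\psi_{k'}=\psi\circ\Tr_{k'/\mathbb F_p}$. Frobenius elements are geometric, and the Artin--Schreier sheaf $\Lp$ has trace functions $\psi_{k'}$.
\item $\Lambda$ denotes a quotient $\OO_{\mathsf E}/\ell^n$, for a sufficiently large finite extension $\mathsf E/\Q_\ell$. Our maps are compatible as $n$ varies, and statements over $\Ql$ follow by passage to the limit.
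\end{enumerate}

\section{Ramification groups and convolution}

\subsection{Characters of ramification groups}

Let $E$ be a complete discretely valued field with perfect residue field $k_E$ of characteristic $p$ and uniformizer $\pi_E$. Let $L/E$ be totally ramified, and let $\pi_L$ be a uniformizer with minimal polynomial $\varphi$. Put
\[
\phi_L(T)=\pi_E\varphi(T)/\varphi(0)=\pi_E\prod_\sigma(1-T/\sigma\pi_L),\qquad d_{L/E}=-\phi_L'(\pi_L).
\]
Euler's formulas for the traces of $\pi_L^j/\varphi'(\pi_L)$ give
\begin{equation}\label{euler}
\Tr_{L/E}\Bigl(\frac{z}{\pi_Ld_{L/E}}\Bigr)\equiv\frac{[\bar z]}{\pi_E}\pmod{\OO_E}\qquad(z\in\OO_L).
\end{equation}
This characterizes $d_{L/E}$ up to $\sim$. Hence $d$ is multiplicative in towers, up to $\sim$.

\begin{lm}\label{tube}
Suppose that $L/E$ is Galois with group $\Gamma\neq1$. Let $s>0$ be rational with $\Gamma^{s+}=1$, and put $L'=L^{\Gamma^s}$ and $i=\psi_{L/E}(s)$, where $\psi_{L/E}$ is the Herbrand function. Consider the affinoids
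\[
\Omega_L=\{|\phi_L(T)|\leq|\pi_E|^{1+s}\}\ \text{over }E,\qquad
\mathcal D=\{|T-\pi_L|\leq|\pi_L|^{1+i}\}\ \text{over }L.
\]
\begin{enumerate}
\item $\Omega_L$ is canonically a space over $L'$, and $\Omega_L\times_{L'}L=\mathcal D$.
\item Let $c$ be a non-trivial character of $\Gamma^s$, viewed as a sheaf on $\Spec L'$. There is $\lambda\in L'$ with $|\lambda|=|\pi_E|^{-1-s}$, unique up to $\sim$, such that $c\otimes\Lp(\lambda\phi_L)$ is trivial on $\Omega_L$.
\item Up to $\sim$, the product $\lambda d_{L/E}$ depends only on $(L,\pi_L,\Gamma^s,c)$, and not on $E$.
\end{enumerate}
\end{lm}

Here, for a function $\tau$ with $|\tau|\leq1$, we write $\Lp(\tau)$ for the pullback of $\Lp$ under the specialization map to $\A^1_{k_E}$ defined by $\tau$.

\begin{proof}
1. Let $j$ be the largest of the numbers $v_L(T/\sigma\pi_L-1)$. If $j<0$, then $|\phi_L(T)|>|\pi_E|$. If $j\geq0$, then
\[
v_E(\phi_L(T))=1+\frac1{|\Gamma|}\sum_\sigma\min\bigl(j,v_L(\sigma\pi_L/\pi_L-1)\bigr)=1+\psi_{L/E}^{-1}(j).
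\]
So $\Omega_L\times_EL$ is the disjoint union of the conjugates of $\mathcal D$, and the stabilizer of $\mathcal D$ is $\Gamma_i=\Gamma^s$. The assertion follows.

2. Since $\Gamma^s\neq1$, the number $i$ is an integer. Then $[\Gamma:\Gamma_i]s=\sum_{j=1}^i[\Gamma_j:\Gamma_i]$ is an integer, so we can choose $\beta\in L'$ with $v_E(\beta)=1+s$. Put $z=(T-\pi_L)/\pi_L^{1+i}$ and $z_\sigma=(\sigma\pi_L-\pi_L)/\pi_L^{1+i}$. The map $\sigma\mapsto\bar z_\sigma$ embeds $\Gamma^s$ in $k_E$, and $\sigma$ acts on the reduction of $\mathcal D$ by $\bar z\mapsto\bar z-\bar z_\sigma$. On $\mathcal D$ we have
\begin{equation}\label{additive}
\frac{\phi_L}{\beta}\sim-\frac{d_{L/E}\pi_L^{1+i}}{\beta}\cdot z\prod_{1\neq\sigma\in\Gamma^s}(1-z/z_\sigma).
\end{equation}
The right side reduces to an \'etale isogeny $\Ga\to\Ga$ with kernel $\Gamma^s$. By Hensel's lemma, the $\Gamma^s$-torsor $\mathcal D\to\Omega_L$ is the pullback of this isogeny under the specialization map defined by $\phi_L/\beta$. Pushing out by $c$ gives a non-trivial character sheaf on $\Ga$, which is $\Lp(-a\tau)$ for a unique $a\in k_E^\times$. Take $\lambda=[a]/\beta$.

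Sections on $\Omega_L$ of the pullback of a lisse sheaf on $\Ga$ are $\Gamma^s$-invariant sections on the reduction of $\mathcal D$, that is, sections on $\Ga$. This gives uniqueness.

3. This is visible in \eqref{additive}.
\end{proof}

Let $c$ be a non-trivial character of $G^s/G^{s+}$, with $s>0$. Choose $L/\breve K$ as in the lemma, with $\pi_E=\pi$, such that $c$ factors through $\Gamma^s$. We write $\lambda_c\in\overline K^\times/\!\sim$ for the resulting element.

It does not depend on $(L,\pi_L)$. Indeed, let $L_1\supset L$ be another choice, and write $\pi_L=Q(\pi_{L_1})$ with $Q\in\breve\OO[T]$. Then $\phi_L\circ Q=Q_1\phi_{L_1}$ with $Q_1\in\breve\OO[T]$. Since $Q(0)\in\pi\breve\OO$ and $\deg\phi_L\geq2$, we have $Q_1(0)\equiv1\bmod\pi$. Thus $\phi_L\circ Q\sim\phi_{L_1}$, and $Q$ defines an $L'$-morphism $\Omega_{L_1}\to\Omega_L$. Uniqueness gives the claim. By transport of structure, $\lambda_{\sigma c}=\sigma\lambda_c$ for $\sigma\in G$.

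\subsection{Tame sheaves and convolution}

We identify $G/P$ with the tame Galois group of $k((u))$, by matching $\pi^{1/m}$ with $u^{1/m}$ for $p\nmid m$. A representation $W$ of this group defines a lisse sheaf $\cW$ on $\mathbb G_{m,\OO}$, through the coverings given by the $t^{1/m}$ and by unramified extensions of $\OO$. For a function $g$ on a scheme or adic space over $\OO$, we write $\cW(g)=g^*j_!\cW$, where $j\colon\Gm\to\A^1$. On an adic space, $g\sim g'$ gives an isomorphism $\cW(g)\cong\cW(g')$.

Let $\widehat W$ be the sheaf on $\mathbb G_{m,k}$ whose fibre at $a$ is
\[
\widehat W_a=H^1_c(\mathbb G_{m,\bar k},\Lp(at)\otimes\cW).
\]
It has the same rank as $W$, and the substitution $t\mapsto t/a$ shows that it is lisse and tame. Let $\lambda\in\overline K^\times/\!\sim$ be fixed by an open subgroup of $G$. Its roots of order prime to $p$ form a Kummer torsor, so we obtain a tame representation $\widehat W(\lambda)$ of that subgroup.

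\begin{lm}\label{disc}
Let $W$ be finite free over $\Lambda$. Let $F$ be an algebraically closed non-archimedean field over $\breve\OO$, possibly of characteristic $p$, with an open bounded valuation ring $F^+$ over $\breve\OO$. Let $D$ be the closed unit disc over $(F,F^+)$, with coordinate $\tau$ and centre $\iota$. Let $\cG$ be one of
\begin{equation}\label{four}
\Lambda,\qquad\iota_*\Lambda,\qquad\Lp(\tau),\qquad\Lp(\tau)\otimes\cW(\tau),
\end{equation}
and let $\bar\cG$ be the sheaf of the same name on $\A^1_{\bar k}$. Then specialization gives $R\Gamma(\A^1_{\bar k},\bar\cG)\cong R\Gamma(D,\cG)$. These complexes are $\Lambda$, $\Lambda$, $0$ and $\widehat W_1[-1]$ respectively, and $\widehat W_1$ is free.
\end{lm}

\begin{proof}
The case $\iota_*\Lambda$ is clear. The other sheaves come from the spectrum of the affinoid algebra, so we may take $F^+=\OO_F$ by \cite[3.2.1]{Hu}. On $\A^1_\OO$, the sheaves $\Lambda$ and $j_!\cW$ are universally locally acyclic over $\OO$, the latter by tameness. By \cite[3.5.13]{Hu}, their direct images under specialization are their restrictions to the special fibre. Now use the projection formula for $\Lp$, and invariance under extension of algebraically closed fields. Finally, $\Lp\otimes\cW$ is totally wild at infinity, so its cohomology there needs no support condition and is concentrated in degree $1$.
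\end{proof}

Put $D_s=\{|t|\leq|\pi|^{1+s}\}$, and let $G_c\subset G$ be the stabilizer of $c$. The function $\tau=\lambda_ct$ is a coordinate on $D_{s,C}$ whose reduction is fixed by $G_c$. A system of roots of $\lambda_c$ identifies $\cW(t)$ with $\cW(\tau)$. Another system changes this identification exactly as it changes the identification of $\widehat W(\lambda_c)$ with $\widehat W_1$. Hence
\begin{equation}\label{gauss}
R\Gamma(D_{s,C},\Lp(\lambda_ct)\otimes\cW(t))\cong\widehat W(\lambda_c)[-1]
\end{equation}
compatibly with $G_c$.

For representations $V_1,V_2$ of the Galois group of $k((u))$, the local convolution $V_1*V_2$ is $R^1\Phi$ at the origin of $j_!V_1\boxtimes j_!V_2$ under the addition map. The local Fourier transform turns it into the tensor product, and it preserves tame and totally wild representations \cite[(2.7.2.2), (2.4.3)]{La}. Therefore
\begin{equation}\label{tameconv}
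(V_1*W)^{\rm tame}=V_1^{\rm tame}*W\qquad\text{for tame }W,
\end{equation}
where ``tame'' denotes the invariants of wild inertia.

Since $G^s/G^{s+}$ is central in $P/G^{s+}$, an $\ell$-adic representation $V$ of $G$ is the direct sum of $V^P$ and of the subspaces $V_c$ on which $G^s$ acts by $c$.

\begin{df}
For an $\ell$-adic representation $V$ of $G$ and a tame representation $W$, we define $V*W$ by \eqref{conv}. An element $\sigma\in G$ maps the summand of index $c$ to that of index $\sigma c$.
\end{df}

\section{Retraction onto the Milnor fibre in characteristic $p$}

\subsection{The retraction}

Let $f\in\breve\OO[[x_1,\dots,x_n]]$ satisfy
\begin{equation}\label{hyp}
f(0)\in\pi^2\breve\OO,\qquad\bar f\neq0,
\end{equation}
and put $g=\pi-f$. Let $B$ be the open unit polydisc over $\breve K$ and put $M=\{g=0\}\subset B$. Let $S$ be the locus $\bar f\neq0$ in $\Spa\bar k[[x]]$. Via $u\mapsto\bar f$, it is the rigid space $\{\bar f=u\}$ in the open polydisc over $\bar k((u))$.

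When $f$ comes from a function on a smooth scheme $U$ with local coordinates $x_i$, the spaces $B$, $M$, $S$ are the tubes of the point $x$ in $U$, in $\{f=\pi\}$, and in $\{\bar f=u\}$. By Berkovich's theorem \cite[Corollary 3.5]{Be}, the cohomology of such a tube with coefficients in an algebraic constructible sheaf is that of the generic fibre of the strict localization at $x$. This holds over finite extensions of the base field, and over its completed algebraic closure, where it gives the stalk of the nearby cycles.

We use the \'etale cohomology of diamonds \cite{Sc}. It agrees with that of analytic adic spaces and commutes with cofiltered limits of spatial diamonds. For a quasi-compact quasi-separated map, the stalks of the direct image are the cohomology groups of the geometric fibres \cite[14.9, 15.6, 16.10]{Sc}.

For an analytic adic space $Y$ over $\breve\OO[[x]]$, let $Y_\infty\to Y$ be the diamond obtained by adjoining compatible $p$-power roots of all the $x_i$. It is a limit of pullbacks of finite flat maps of schemes of $p$-power degree. Their traces, divided by the degrees, are compatible. Together with the projection formula this gives:
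\begin{equation}\label{retract}
R\Gamma(Y,\cF)\text{ is a direct summand of }R\Gamma(Y_\infty,\cF),\text{ functorially in }Y\text{ and }\cF.
\end{equation}
In particular, a restriction map or a cup product with classes defined on $Y$ is an isomorphism as soon as it is one on $Y_\infty$. The same principle applies to roots of any other function.

Let $(A,A^+)$ be affinoid perfectoid over $\bar k$. Its untilts over $\OO$ correspond to the ideals of the ramified Witt ring $W_\OO(A^+)$ generated by a primitive element of degree one \cite[II.1]{FS}. A point of $Y_\infty$ gives such an untilt $A^\sharp$ together with elements $x_i\in A^{\circ\circ}$. The function $f$ is the image in $A^\sharp$ of $f([x])\in W_\OO(A^+)$. Reducing modulo $\pi$ and modulo $A^{\circ\circ}$, we find from \eqref{hyp} that
\begin{equation}\label{witt}
f([x])=[\varpi]+\pi f_1,\qquad\varpi=\bar f(x),\qquad f_1\mapsto f(0)/\pi\in\pi W_\OO(A^+/A^{\circ\circ}).
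\end{equation}
In particular $f_1$ is topologically nilpotent.

Let $\mathcal U=\{|\pi|\leq|f|\neq0\}\subset\Spa\breve\OO[[x]]$. It contains $M$, and it contains $S$ as the locus $\pi=0$. By \eqref{witt}, $\mathcal U_\infty$ is defined by the conditions that $\varpi$ be invertible and $|\pi|\leq|\varpi^\sharp|$. On it we have $f\sim\varpi^\sharp$. Forgetting the untilt defines the \emph{retraction}
\[
\rho\colon\mathcal U_\infty\longrightarrow S .
\]
Its base change to an affinoid perfectoid space over $S$ is a rational subset of $\Spa W_\OO(A^+)$. So $\rho$ is quasi-compact and quasi-separated. The element
\[
\xi=\pi-f([x])
\]
is primitive of degree one. Hence $M_\infty$ is a section of $\rho$. So is $S_\infty=S$.

Below, $\cF$ denotes either $\Lambda$ or $\cW(x_n)$ with $W$ tame. In both cases its pullback to $\mathcal U_\infty$ comes from $S$, because $\sharp$ identifies the roots of $x_n\in A$ with those of $x_n^\sharp$.

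\subsection{The tame part}

\begin{pr}\label{tame}
Let $f$ be a function on a smooth $\OO$-scheme which satisfies \eqref{hyp} in local coordinates at a $k$-point $x$. Then, for every $i$,
\[
R^i\Psi(\{f=\pi\},\cF)_x^{\rm tame}\cong R^i\Psi_{\bar f}(\cF)_x^{\rm tame}
\]
as representations of $G/P$. The same holds for $R^i\Phi$.
\end{pr}

\begin{proof}
A geometric fibre of $\rho$ over $\Spa(F,F^+)$ is the space of untilts with $|\pi|\leq|\varpi^\sharp|$. Adjoin compatible $p$-power roots of $\pi$. A point is then an element $w$ with $|w|\leq|\varpi|$, the untilt being given by $\pi-[w]$. This cover is a closed disc over $F$, so it is acyclic. By \eqref{retract} the fibre is acyclic, and $R\rho_*\rho^*$ is the identity.

For $p\nmid m$, let $\mathcal U_m\to\mathcal U$ be the covering defined by $f^{1/m}$, and let $M_m,S_m$ be its restrictions. Since $f\sim\varpi^\sharp$, its pullback to $\mathcal U_\infty$ comes from $S$. Restriction to either section of $\rho$ is thus an isomorphism on cohomology. By \eqref{retract}, the maps
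\[
R\Gamma(M_m,\cF)\longleftarrow R\Gamma(\mathcal U_m,\cF)\longrightarrow R\Gamma(S_m,\cF)
\]
are isomorphisms. Now $M_m$ and $S_m$ are the base changes of $M$ and $S$ to $\breve K(\pi^{1/m})$ and $\bar k((u^{1/m}))$. The group $G/P$ acts compatibly on the three towers. Taking the colimit over $m$ proves the assertion for $\Psi$. For $\cF=\Lambda$ the maps respect constants, and for $\cF=\cW(x_n)$ we have $\cF_x=0$. This gives the assertion for $\Phi$.
\end{proof}

\subsection{The wild part}

Fix a non-trivial character $c$ of $G^s/G^{s+}$. Let $K_s$ be the algebraic extension of $\breve K$ fixed by $G^s$, and let $C_s$ be its completion. Choose a representative $\lambda\in K_s$ of $\lambda_c$. For a rigid space $Y$ over $\breve K$ and a sheaf $\cG$ on $Y_{C_s}$, put
\[
R\Gamma(Y,\cG)_c=R\Gamma(Y_{C_s},c^{-1}\otimes\cG).
\]
As $G^s$ is a pro-$p$ group, this is the summand of $R\Gamma(Y_C,\cG)$ cut out by the projector of $c$. For $B$ and $M$ with algebraic coefficients, it is the $c$-part of the stalk of the nearby cycles.

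Consider the tube $T=g^{-1}(D_s)\subset B$ around $M$. It lies in $\mathcal U$, and $\pi\sim\varpi^\sharp$ on $T_\infty$. The map $\rho\colon T_\infty\to S$ is again quasi-compact and quasi-separated. Fix a geometric point $\Spa(F,F^+)\to S$, and let $\Delta$ be the fibre of $T_\infty$ over it. Its \emph{centre} is the untilt $F^\sharp$ defined by $\xi$, and $g=\xi$ on $\Delta$.

\begin{lm}\label{fibre}
\begin{enumerate}
\item $\Delta\times_{\breve K}C_s$ is the product of $\Delta$ with the profinite set of $\breve K$-embeddings $K_s\to F^\sharp$.
\end{enumerate}
Fix such an embedding, and thereby regard $\Delta$ as a space over $C_s$.
\begin{enumerate}\setcounter{enumi}{1}
\item The sheaf $c\otimes\Lp(\lambda g)$ is trivial on $\Delta$.
\item Let $\cG$ be a sheaf \eqref{four} on $D_{s,C_s}$, with $\tau=\lambda t$. Then the maps
\[
R\Gamma(D_{s,C},\cG)\longleftarrow R\Gamma(D_{s,C_s},\cG)\xrightarrow{\ g^*\ }R\Gamma(\Delta,g^*\cG)
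\]
are isomorphisms.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\widetilde\Delta\to\Delta$ be obtained by adjoining compatible $p$-power roots of $\xi$. A point of it gives an element $w$ with $w^\sharp=\xi$ and $|w|\leq|\varpi|^{1+s}$. Conversely, for any such $w$ the element $\xi-[w]$ is primitive of degree one, and the untilt it defines lies in $\Delta$. Thus $\widetilde\Delta$ is the closed disc $\{|w|\leq|\varpi|^{1+s}\}$ over $F$. In particular $\Delta$ is connected.

Let $L/\breve K$ be as in Lemma \ref{tube}, and embed it in the algebraically closed field $F^\sharp$. Choose $\alpha\in F^{\circ\circ}$ with $\alpha^\sharp=\pi_L$. Then $\phi_L([\alpha])$ vanishes at the centre, so $\phi_L([\alpha])=\eta\xi$ with $\eta\in W_\OO(F^+)$. In the $\pi$-torsion free ring $W_\OO(F^+/F^{\circ\circ})$ this reads $\pi=\eta(\pi-f(0))$. Hence $\eta\equiv1$ modulo $\pi$ and $F^{\circ\circ}$, that is,
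\begin{equation}\label{factor}
\phi_L([\alpha])\sim\xi .
\end{equation}
So $[\alpha]$ defines a morphism $\Delta\to\Omega_L$ which sends the centre to $\pi_L$. By Lemma \ref{tube}.1, the embedding $L'\to F^\sharp$ extends to a structure of $L'$-space on $\Delta$.

If $L\subset K_s$, then $L'=L$, so $\Delta\times_{\breve K}L\to\Delta$ is split. Passing to the limit gives 1. If $L$ is used to define $\lambda_c$, then \eqref{factor} and Lemma \ref{tube}.2 give 2.

We prove 3, keeping this last $L$. On the finite cover $\Delta\times_{\Omega_L}\mathcal D$ we have $\pi_L\sim[\alpha]$. Since $\lambda$ is a power of $\pi_L$ times a unit, there is $\beta\in F^\times$ with $\lambda^{-1}\sim\beta^\sharp$ on $\Delta$. Therefore $\lambda g\sim(w/\beta)^\sharp$ on $\widetilde\Delta$. It follows that $g^*\cG$ becomes the sheaf of the same name on the disc $\widetilde\Delta$ with coordinate $w/\beta$, and that the two specialization maps to $\A^1_{\bar k}$ agree. Consider
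\[
R\Gamma(\A^1_{\bar k},\bar\cG)\to R\Gamma(D_{s,C_s},\cG)\to R\Gamma(\Delta,g^*\cG)\to R\Gamma(\widetilde\Delta,g^*\cG).
\]
The composite is an isomorphism by Lemma \ref{disc}, and the last map is split injective by \eqref{retract}. So the last map is an isomorphism. The first map is an isomorphism by the same argument, applied to the pro-$p$ cover $D_{s,C}$. Hence so is the middle one.
\end{proof}

\begin{pr}\label{phase}
\begin{enumerate}
\item For $\cG$ as in Lemma \ref{fibre}, the cup product
\[
R\Gamma(T,\Lp(-\lambda g))_c\otimes^L_\Lambda R\Gamma(D_{s,C},\cG)\longrightarrow R\Gamma(T,\Lp(-\lambda g)\otimes g^*\cG)_c
\]
is an isomorphism.
\item Let $T'=T\cap\{|x_n|\leq|\pi|^{1+s}\}$. Then $R\Gamma(T,\cF)_c=R\Gamma(T',\cF)_c=0$.
\end{enumerate}
\end{pr}

\begin{proof}
By \eqref{retract} we may replace $T$ and $T'$ by $T_\infty$ and $T'_\infty$. We push forward along $T_\infty\times_{\breve K}C_s\to S$ and check the assertions on stalks. By Lemma \ref{fibre}.1, we may then push forward to the profinite set of embeddings and check on its stalks. We are reduced to computing on $\Delta$, regarded as a space over $C_s$.

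1. The complex $R\Gamma(D_{s,C},\cG)$ is perfect, so tensoring with it commutes with these direct images. On $\Delta$ the sheaf $c^{-1}\otimes\Lp(-\lambda g)$ is trivial. The assertion follows from Lemma \ref{fibre}.3, applied to $\Lambda$ and to $\cG$.

2. Since $|\pi|=|\varpi^\sharp|$ on $T_\infty$, the subspace $T'_\infty$ is the inverse image of the open set $\{|x_n|\leq|\bar f|^{1+s}\}$ of $S$. On $\Delta$ the sheaf $\cF$ is constant with free stalk, and $R\Gamma(\Delta,c^{-1})=R\Gamma(\Delta,\Lp(\lambda g))=0$.
\end{proof}

\section{The Thom--Sebastiani formula}

\subsection{Nearby cycles with tame coefficients}

We keep the notation of Section 3. Let $W$ be tame and finite free over $\Lambda$.

\begin{lm}\label{localize}
The restriction $R\Gamma(B,\cW(g))_c\to R\Gamma(T,\cW(g))_c$ is an isomorphism.
\end{lm}

\begin{proof}
Add a variable $w$. The function $f+w$ satisfies \eqref{hyp}, and its tube is
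\[
B^+=\{(x,w):|g(x)-w|\leq|\pi|^{1+s}\}.
\]
Over $C_s$, the projection $B^+\to B$ is a trivial bundle of closed discs. The inverse image of $T$ is $T^+=B^+\cap\{|w|\leq|\pi|^{1+s}\}$. So we must show that the relative cohomology $R\Gamma(B^+,T^+;\cW(g))_c$ vanishes.

Choose $m$ prime to $p$ such that $\cW$ becomes constant over $\breve\OO$ after adjoining $t^{1/m}$. Let $N\to B^+$ be the \'etale map defined by adjoining $z$ subject to
\[
|g|=|w|\geq|\pi|^{1+s},\qquad z^m=g/w,\qquad|1+z+\dots+z^{m-1}|=1 .
\]
At a geometric point of $B^+$ outside $T^+$ we have $|g/w-1|<1$. Exactly one $m$-th root of $g/w$ is congruent to $1$, so the point lifts uniquely to $N$. By excision, the relative cohomology of $(B^+,T^+)$ depends only on the restriction of the sheaf to $N$. There $z$ gives an isomorphism $\cW(g)\cong\cW(w)$. Finally, $R\Gamma(B^+,T^+;\cW(w))_c=0$ by Proposition \ref{phase}.2, applied to $f+w$.
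\end{proof}

We recall the case of Illusie's theorem \cite[Theorem 4.5]{Il} that we need. For a function $\bar f$ on a smooth $k$-scheme with $\bar f(x)=0$, there is a natural isomorphism
\begin{equation}\label{illusie}
R^{i+1}\Psi_{\bar f+w}(\cW(w))_{(x,0)}\cong R^i\Phi_{\bar f}(\Ql)_x*W .
\end{equation}
The singularity of $\bar f$ need not be isolated. By naturality the isomorphism is compatible with ${\rm Gal}(\bar k/k)$.

\begin{thm}\label{coeff}
Let $X\subset U$ be as in \eqref{X}, and let $W$ be any tame $\ell$-adic representation. Then
\[
R^{i+1}\Psi\bigl(U,\cW(\pi-f)\bigr)_x\cong R^i\Phi(X)_x*W
\]
as representations of $G$.
\end{thm}

\begin{proof}
We first treat the wild part. Choose a stable lattice in $W$ and work over $\Lambda$. Proposition \ref{phase}.1 for $\cG=\iota_*\Lambda$ says that restriction to $M$ is an isomorphism
\[
R\Gamma(T,\Lp(-\lambda g))_c\cong R\Gamma(M,\Lambda)_c=R\Phi(X)_{x,c}.
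\]
Now take $\cG=\Lp(\lambda t)\otimes\cW(t)$. Together with \eqref{gauss} and Lemma \ref{localize}, we obtain
\[
R\Phi(X)_{x,c}\otimes\widehat W(\lambda_c)[-1]\cong R\Gamma(T,\cW(g))_c\cong R\Gamma(B,\cW(g))_c .
\]
These isomorphisms are built from restrictions and cup products, and $\Lp(\lambda t)$ depends only on $\lambda_c$. So $\sigma\in G$ carries the isomorphism for $c$ to the one for $\sigma c$. Summing over $c$ and passing to the limit over $\Lambda$ identifies the wild parts.

For the tame part, identify $U$ with $\{f+w=\pi\}\subset U\times\A^1$. The sheaf $\cW(\pi-f)$ becomes $\cW(w)$. By Proposition \ref{tame} for $f+w$, the tame part of the left side is that of the left side of \eqref{illusie}. By \eqref{illusie} and \eqref{tameconv}, it equals $R^i\Phi_{\bar f}(\Ql)_x^{\rm tame}*W$. By Proposition \ref{tame} for $f$, this is $R^i\Phi(X)_x^P*W$.
\end{proof}

\subsection{Main result}

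Let $h$ be equisingular at $y$. Let $\mathcal A$ be the strict henselization of $\A^1_\OO$ at the origin of the special fibre. Let $h_{(y)}\colon U'_{(y)}\to\mathcal A$ be the map of strict henselizations, and let $\cH$ be the cone of $\Lambda\to Rh_{(y)*}\Lambda$.

\begin{lm}\label{equising}
The representation $W=R^{b-1}\Phi_{\bar h}(\Lambda)_y$ is tame, and $\cH\cong j_!\cW[1-b]$.
\end{lm}

\begin{proof}
The non-smooth locus of $h$ is quasi-finite over $\A^1_\OO$. So the nearby cycles of $h$ over the base $\A^1_\OO$ are constructible and commute with base change \cite[Proposition 6.1]{Or}. Moreover $\cH$ is locally constant outside the image $\{t=0\}$ of that locus \cite[Proposition 2.8]{Sa}. The divisor $\{t=0\}$ is regular and generically of characteristic $0$. By Abhyankar's lemma, every connected finite \'etale covering of $\mathcal A[1/t]$ is given by some $t^{1/m}$, and $p\nmid m$ because it is \'etale along $\pi=0$.

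By base change, the stalk of $\cH$ at the generic point of $\{\pi=0\}$ is $R\Phi_{\bar h}(\Lambda)_y$. This is free and concentrated in degree $b-1$ \cite[2.10]{Il2}. Hence $W$ is tame and $\cH|_{\mathcal A[1/t]}=\cW[1-b]$.

The stalk of $\cH$ at the closed point is zero. Since $U'$ is smooth over $\OO$, we have $R\Gamma(\mathcal A_{\overline K},\cH)=0$. Since $j_!\cW$ is locally acyclic over $\OO$, we also have $R\Gamma(\mathcal A_{\overline K},j_!\cW)=0$. So the stalk of $\cH$ at the generic point of $\{t=0\}$ vanishes too.
\end{proof}

\begin{thm}\label{TS}
Let $X$ be as in \eqref{X}, let $h$ be equisingular at $y$, and put $Z=\{f+h=\pi\}$. Then $R^{i+b}\Phi(Z)_{(x,y)}\cong R^i\Phi(X)_x*W$.
\end{thm}

\begin{proof}
The projection $Z\to U$ is the base change of $h$ by $g=\pi-f$. By the base change property just used, the direct image of $\Lambda$ under $Z_{(x,y)}\to U_{(x)}$ is $g^*Rh_{(y)*}\Lambda$. Take cohomology on the geometric generic fibre of $U_{(x)}$, which is acyclic for $\Lambda$. Lemma \ref{equising} gives
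\[
R\Phi(Z)_{(x,y)}\cong R\Psi(U,\cW(g))_x[1-b].
\]
We conclude by Theorem \ref{coeff}.
\end{proof}

\subsection{Examples}\label{examples}

Let $L/K$ be any totally ramified extension of degree at least $2$, and let $V_L=\Ind_{G_L}^G1/1$. Then $\Spec\OO_L=\{\phi_L=0\}$ is of the form \eqref{X} and has vanishing cycles $V_L$. Let $m\geq2$ be prime to $p$, and let $W_m$ be the reduced permutation representation of the covering $y^m=t$. Theorem \ref{TS} says that the curve $y^m=\phi_L(x)$ has vanishing cycles $V_L*W_m$, however wild $L/K$ is.

This also shows that equisingularity cannot be dropped. Let $p$ be odd, $K=\Q_p$, $\pi=p$ and $f=x^p$. The functions $h=y^2$ and $h'=y^2+2py$ have the same reduction. The schemes $\{h=p\}$ and $\{h'=p\}$ are isomorphic, since $1+p$ is a square. The two sums are
\[
x^p+y^2=p,\qquad x^p+(y+p)^2=p+p^2 .
\]
Apply Theorem \ref{TS} with the uniformizers $p$ and $p+p^2$. On the vanishing cycles, the action of $P$ cuts out the extensions of the maximal tame extension $K^t$ generated by $p^{1/p}$ and by $(p+p^2)^{1/p}$. If these fields were equal, Kummer theory and valuations would make $1+p$ a $p$-th power in $K^t$. It would then be a $p$-th power in $\breve K$, which is false modulo $p^2$. So the two representations differ.

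\section{Local epsilon factors}

\subsection{Preliminaries}\label{epsprelim}

Fix an additive character $\psi_K$ of $K$ with $\psi_K(z/\pi)=\psi_k(\bar z)$ for $z\in\OO$, and the Haar measure giving $\OO$ volume $1$. Let $\varepsilon_0$ be Deligne's local constant \cite[\S5]{De}, with uniformizers corresponding to geometric Frobenius elements. For a finite extension $E/K$, put $\psi_E=\psi_K\circ\Tr_{E/K}$. We use the following facts.
\begin{enumerate}
\item[(a)] $\varepsilon_0$ is multiplicative in exact sequences, and it is inductive on virtual representations of dimension $0$ \cite{De}.
\item[(b)] For tame representations it is given by Gauss sums \cite[5.10]{De}. Hence it is the same over $K$ as over $k((u))$ with the form $du$, and
\[
e(W)=\det({\rm Frob}_k,\widehat W_{-1}).
\]
Indeed, if $\cW$ is the Kummer sheaf with trace function $\chi$, both sides are $-\chi(-1)\sum_a\chi(a)\psi_k(a)$. The general case follows by unramified twists and unramified induction.
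\item[(c)] Over $k((u))$ we have $e(V_1*V_2)=e(V_1)^{\dt V_2}e(V_2)^{\dt V_1}$. This follows from \cite[(2.7.2.2), (3.5.1.1)]{La}.
\item[(d)] Let $V$ be a totally wild representation of $G_E$. There is $\gamma(V)\in E^\times$, unique up to $\sim$, such that
\[
\varepsilon_0(V\otimes W,\psi_E)=\varepsilon_0(V,\psi_E)^{\dim W}\det W(\gamma(V))
\]
for all tame $W$ \cite[4.6]{DH}. If $V$ is a character $\theta$ of Swan conductor $j$, and $\theta(1+z)=\psi_E(\beta z)$ for $z\in\mathfrak m_E^j$, then $\gamma(\theta)\sim\beta^{-1}$ \cite[4.16]{De}.
\end{enumerate}

\begin{lm}\label{gamma}
Let $E/K$ be tame, and let $V$ be an irreducible representation of $G_E$ on which $G^s$ acts by a non-trivial character $c$ of $G^s/G^{s+}$. Then $\gamma(V)\sim\lambda_c^{-\dim V}$.
\end{lm}

\begin{proof}
\emph{Step 1.} Let $E_1/K$ be any finite extension with $G^s\subset G_{E_1}$. Let $\theta$ be a character of $G_{E_1}$ extending $c$, which cuts out a totally ramified extension $L/E_1$. Let $j>0$ be its Swan conductor. We claim that
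\begin{equation}\label{rec}
\theta(1+z)=\psi_{E_1}(\lambda_cz)\qquad(z\in\mathfrak m_{E_1}^j).
\end{equation}
Choose a uniformizer $\pi_1$ of $E_1$, and write $k_1$ for its residue field. Apply Lemma \ref{tube} to $L/E_1$ and $j$. As $j$ is an integer, the resulting element $\lambda_1$ can be taken in $E_1$.

For $t\in\mathfrak m_{E_1}^{1+j}$, the equation $\phi_L(T)=t$ is Eisenstein. It defines a totally ramified extension $L_t/E_1$ with uniformizer $T$, and an $L_t$-point of $\Omega_L$. By Lemma \ref{tube}.2, the restriction of $\theta$ to $G_{L_t}$ is unramified and sends Frobenius to $\psi_{k_1}(-\lambda_1t)$. On the other hand,
\[
N_{L_t/E_1}(-T)=(1-t/\pi_1)\,N_{L/E_1}(-\pi_L).
\]
Since $\theta$ kills norms from $L$, class field theory gives $\theta(1-t/\pi_1)=\psi_{k_1}(-\lambda_1t)$. That is, $\theta(1+z)=\psi_{k_1}(\lambda_1\pi_1z)$.

Let $d$ be $d_{E_1/K_0}$, where $K_0$ is the maximal unramified subextension with uniformizer $\pi$. Compute $\lambda_1$ and $\lambda_c$ in a common Galois extension of $\breve K$. Lemma \ref{tube}.3 and the multiplicativity of $d$ give $\lambda_1\sim\lambda_cd$. Now \eqref{euler} gives $\psi_{k_1}(\lambda_cd\pi_1z)=\psi_{E_1}(\lambda_cz)$, which is \eqref{rec}.

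\emph{Step 2.} Let $E'/E$ be tame and let $\chi$ be a tame character of $G_{E'}$. By (a) and (d),
\[
\varepsilon_0(V\otimes(\chi-1),\psi_{E'})=\det\bigl(\Ind(\chi-1)\bigr)(\gamma(V))=\chi(\gamma(V)).
\]
So $\gamma(V)$ is unchanged by tame base change. It is also unchanged by unramified twists. We may therefore assume that $G_E$ and $P$ have the same finite image on $V$, and replace $V$ by an irreducible constituent.

This image is a $p$-group in which $G^s$ is central. Hence $V=\Ind_{G_{E_1}}^{G_E}\theta$, with $(E_1,\theta)$ as in Step 1 and with $E_1$ contained in a totally ramified Galois $p$-extension of $E$. By (a), (d) and \eqref{rec}, we have $\gamma(V)\sim N_{E_1/E}(\lambda_c^{-1})$. All conjugates over $E$ of an element of $E_1$ are equivalent under $\sim$. So this norm is $\lambda_c^{-\dim V}$.
\end{proof}

\subsection{The epsilon factor of a convolution}

\begin{thm}\label{epsconv}
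Let $V$ be an $\ell$-adic representation of $G$ and let $W$ be tame. Then $\dt(V*W)=\dim W\cdot\dt V$, and
\[
e(V*W)=e(V)^{\dim W}e(W)^{\dt V}.
\]
\end{thm}

\begin{proof}
The first assertion is clear from \eqref{conv}. For the second we may assume that $V$ is irreducible. If $V$ is tame, we use (b) and (c).

Otherwise $V=\Ind_{G_c}^GV_c$ and $V*W=\Ind_{G_c}^G(V_c\otimes\widehat W(\lambda_c))$. The field $E$ fixed by $G_c$ is tame over $K$, since $P\subset G_c$. Put $\gamma=\gamma(V_c)\sim\lambda_c^{-\dim V_c}$. By (a) and (d),
\[
e(V*W)\,e(V)^{-\dim W}=\det\widehat W(\lambda_c)(\gamma).
\]
The tame rank one sheaf $\det\widehat W$ has trace function $a\mapsto\delta\,\nu(a)$ on $k^\times$, for a constant $\delta$ and a character $\nu$. By (b), $e(W)=\delta\,\nu(-1)$. Let $r$ be the residue degree of $E/K$ and let $\partial$ be the tame symbol of $E$. The character of $E^\times$ corresponding to $\det\widehat W(\lambda_c)$ is
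\[
z\longmapsto\delta^{\,rv_E(z)}\,\nu\bigl(N_{k_E/k}\,\partial(\lambda_c,z)\bigr).
\]
Here a $p$-power of $\lambda_c$ lies in $E^\times/\!\sim$, and $\partial$ extends uniquely because $k_E^\times$ has order prime to $p$. Since $\partial(\lambda_c,-\lambda_c)=1$, we have $\partial(\lambda_c,\gamma)=(-1)^{v_E(\gamma)}$. Finally,
\[
rv_E(\gamma)=[E:K]\dim V_c\cdot(1+s)=\dt V .
\]
So the value at $\gamma$ is $(\delta\,\nu(-1))^{\dt V}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introeps}]
Since $W$ is tame, the Milnor formula \cite{Mil} gives $\dim W=\mu$. Takeuchi's formulas \cite[Theorems 1.1 and 1.2]{Ta}, applied to $\bar h$, whose vanishing cycles complex is $W[1-b]$, state that $e(W)=\kappa$. Now combine Theorems \ref{TS} and \ref{epsconv}.
\end{proof}

\subsection{Example: a wild root number}

Take $K=\Q_3$, $\pi=3$ and $\psi_K(z)=\exp(2\pi\sqrt{-1}\,z)$, where $\pi$ in the exponential has its usual meaning. Let $f=x^3$ and $h=y^2$. Then $Z$ is an affine model of the elliptic curve $y^2=x^3+3$, with cuspidal reduction, so its vanishing cycles are the $H^1$ of that curve.

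The representation $V=V_L$ for $L=\Q_3(3^{1/3})$ has $\dt V=5$. The field $\Q(3^{1/3})$ is ramified only at $3$ and $\infty$, so the global functional equation shows that $V$ has root number $\sqrt{-1}$. Also $\kappa=\sqrt{-3}$. By Theorem \ref{introeps}, the elliptic curve has root number $(\sqrt{-1})^{6}=-1$ at $3$, in agreement with the known value.

\begin{thebibliography}{99}
\bibitem{AS} A. Abbes, T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002).
\bibitem{BP} D. Beraldo, M. Pippi, \emph{Proof of the Deligne--Milnor conjecture}, arXiv:2410.02327.
\bibitem{Be} V. Berkovich, \emph{Vanishing cycles for formal schemes II}, Invent. Math. 125 (1996).
\bibitem{Ce} K. \v Cesnavi\v cius, \emph{Purity for the Brauer group}, Duke Math. J. 168 (2019).
\bibitem{Ch} P.-H. Chuang, \emph{On the generalized arithmetic Picard--Lefschetz formula}, arXiv:2607.05757.
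\bibitem{Mil} P. Deligne, \emph{La formule de Milnor}, SGA 7 II, Expos\'e XVI.
\bibitem{De} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349 (1973).
\bibitem{close} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem{DH} P. Deligne, G. Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. 64 (1981).
\bibitem{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem{Fu} L. Fu, \emph{A Thom--Sebastiani theorem in characteristic $p$}, Math. Res. Lett. 21 (2014).
\bibitem{HZ} D. Hansen, B. Zavyalov, \emph{Arithmetic properties of $\ell$-adic \'etale cohomology and nearby cycles of rigid analytic spaces}, arXiv:2301.01800.
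\bibitem{Ha} S. Hattori, \emph{Ramification theory and perfectoid spaces}, Compos. Math. 150 (2014).
\bibitem{Hu} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem{Il2} L. Illusie, \emph{Perversit\'e et variation}, Manuscripta Math. 112 (2003).
\bibitem{Il} L. Illusie, \emph{Around the Thom--Sebastiani theorem}, with an appendix by W. Zheng, Manuscripta Math. 152 (2017).
\bibitem{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem{Or} F. Orgogozo, \emph{Modifications et cycles proches sur une base g\'en\'erale}, Int. Math. Res. Not. (2006).
\bibitem{RL} A. Rojas-Le\'on, \emph{Katz--Radon transform of $\ell$-adic representations}, Int. Math. Res. Not. (2013).
\bibitem{Sa} T. Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017).
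\bibitem{Sc} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem{ST} M. Sebastiani, R. Thom, \emph{Un r\'esultat sur la monodromie}, Invent. Math. 13 (1971).
\bibitem{Ta} D. Takeuchi, \emph{Symmetric bilinear forms and local epsilon factors of isolated singularities in positive characteristic}, arXiv preprint, 2020.
\end{thebibliography}
\end{document}
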